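\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\Exp{\operatorname{Exp}}
\def\tc{t_{\rm cut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{sta}{A}
\newtheorem*{stb}{B}
\newtheorem*{stc}{C}
\numberwithin{equation}{section}
\begin{document}
\title[The cut loci of quadrics]{The cut loci and poles of quadrics in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic equations of a quadric have been integrated since Jacobi, but the integration does not tell how long a geodesic remains a shortest path. This has been determined for ellipsoids and for certain quadric surfaces in $\R^3$.

We answer the question for every smooth quadric hypersurface of a Euclidean space, a sphere or a hyperbolic space, with no restriction on the dimension, the signature or the axes. The cut time of a geodesic is the first zero of a solution of one scalar Sturm--Liouville equation, which involves only the normal curvature of the geodesic and one principal curvature at its initial point. We deduce the structure of the cut locus of a general point, and we find all poles of elliptic paraboloids. In dimension at least three a generic elliptic paraboloid has none.
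\end{abstract}
\maketitle

\section{Introduction}
Let $\gamma(t)$ be a unit speed geodesic of a complete Riemannian manifold, issuing from a point $p$. The supremum $\tc\in(0,\infty]$ of those $t$ for which $\gamma|_{[0,t]}$ is a shortest path is the {\it cut time} of $\gamma$. If it is finite, $\gamma(\tc)$ is the {\it cut point}. The cut points along all geodesics from $p$ form the {\it cut locus} of $p$, and $p$ is a {\it pole} if this set is empty. On the unit sphere, for instance, every cut time is $\pi$, while in a Euclidean space every point is a pole. The general theory can be found in \cite{Sa}.

Beyond such examples, quadrics are the oldest test case. Von Braunm\"uhl \cite{Br} studied the envelopes of their geodesics, and von Mangoldt \cite{Ma} looked for the poles of two-sheeted hyperboloids and elliptic paraboloids in $\R^3$. Itoh and Kiyohara determined the cut loci of the triaxial ellipsoid \cite{IK1} and of those two noncompact surfaces \cite{IK3}. In higher dimension they proved that the cut locus of a general point of an ellipsoid with distinct axes is a disk of codimension one \cite{IK2}, and they described the conjugate locus \cite{IK4}. The last two papers treat a class of Liouville metrics on $S^n$ and rest on inequalities between hyperelliptic integrals. The scattering of geodesics on hyperboloids is studied in \cite{VW}. As far as we know, the cut loci have remained undetermined for general hyperboloids and paraboloids of dimension $n\ge3$, and for general quadrics $S^l\times S^m$ in a sphere. Here we treat all quadrics at once.

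Let $M_c$ be the simply connected space form of curvature $c\in\R$ and dimension $n+1\ge3$, and let $Q\subset M_c$ be a connected smooth quadric hypersurface (see \S2). For a unit vector $v\in T_pQ$ let $k(t)$ be the normal curvature of $Q$ along the geodesic $\gamma_v(t)$. This function vanishes either nowhere or identically. We orient $Q$ so that $k\ge0$, denote by $\kappa$ the largest principal curvature at $p$, and consider the equation
\begin{equation}\label{main}
\ddot y+\left(c+\kappa\,\frac{k(t)^{4/3}}{k(0)^{1/3}}\right)y=0,\qquad y(0)=0,\quad \dot y(0)=1 .
\end{equation}
The fraction is read as $0$ if $k\equiv0$. Let $T(v)$ be the first positive zero of $y$, with $T(v)=\infty$ if there is none. Our main result is the following.

\begin{sta}[Theorem~\ref{thm:cut}]
For every quadric $Q$, every $p\in Q$ and every unit vector $v\in T_pQ$, the cut time of $\gamma_v$ is $T(v)$.
\end{sta}

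For example, on the cylinder $S^1\times\R\subset\R^3$ a geodesic making an angle $\theta$ with the circles has $k=\cos^2\theta$ and $\kappa=1$, so that $T=\pi/|\cos\theta|$.

Next we describe the cut locus of a {\it general point}. The definition is given in \S2. On an ellipsoid or a hyperboloid with distinct axes it means that $p$ lies in no principal hyperplane. Fix an orientation, let $h$ be the second fundamental form, and let $e_+$ and $e_-$ be unit principal vectors at $p$ for the largest and the smallest principal curvature. Put
\[
\Gamma_\pm=\{v\in T_pQ\ |\ |v|=1,\ \pm h(v,v)>0,\ \ip v{e_\pm}\ge0,\ T(v)<\infty\}.
\]
These are manifolds of dimension $n-1$, possibly empty, whose boundaries are given by $\ip v{e_\pm}=0$. Put $\Phi(v)=\gamma_v(T(v))$.

\begin{stb}[Theorem~\ref{thm:locus}]
Let $p$ be a general point.
\begin{enumerate}
\item $\Phi$ maps $\Gamma_+\cup\Gamma_-$ homeomorphically onto the cut locus of $p$, except that the antipode $-p$ has to be added when $c>0$ and $h$ is indefinite at $p$.
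\item The interior of $\Gamma_\pm$ is mapped diffeomorphically onto an open part of the intersection of $Q$ with a confocal quadric through $p$. Each of its points is reached by exactly two shortest geodesics, and is not conjugate to $p$ along them.
\item The boundary of $\Gamma_\pm$ is smoothly embedded by $\Phi$. Each point of its image is reached by exactly one shortest geodesic, and is a conjugate point of multiplicity one.
\end{enumerate}
\end{stb}

For an ellipsoid, one of $\Gamma_\pm$ is empty and the other is a closed hemisphere. This gives the disk of \cite{IK2}, although we do not prove, as is done there, that the disk is smooth up to its boundary. For a quadric $S^l\times S^m\subset S^{l+m+1}$ with $l,m\ge1$, the cut locus consists of two hypersurfaces $\bar D^{l-1}\times\R^m$ and $\bar D^{m-1}\times\R^l$, joined at $-p$.

The last result concerns von Mangoldt's question in arbitrary dimension.

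\begin{stc}[Theorem~\ref{thm:pole}]
\begin{enumerate}
\item Every umbilic of a noncompact quadric is a pole.
\item The poles of the paraboloid $x_{n+1}=\frac12\sum_{i=1}^n\alpha_ix_i^2$, where $0<\alpha_1\le\dots\le\alpha_n$, are exactly its umbilics. There is one pole if $\alpha_1=\alpha_n$, there are two if $\alpha_1=\alpha_{n-1}<\alpha_n$, and otherwise there is none.
\end{enumerate}
\end{stc}

Several ingredients of the proof have antecedents. For ellipsoids, \cite{IK2} identifies the cut point as the point where a geodesic meets its mirror image in a principal direction, and shows that no conjugate point comes earlier. We follow this plan, but use no elliptic coordinates. The ordering of the oscillation times of those coordinates \cite[Proposition~5.1]{IK4} has its counterpart in Sturm's comparison theorem, applied to the equations \eqref{main} for the $n$ principal curvatures. The link between quadrics and Sturm--Liouville operators is due to Moser \cite{Mo} and Kn\"orrer \cite{Kn}. The transformation in \S4 is the double commutation method \cite{GT}, and related transformations of the Neumann system appear in \cite{HKR}. The final step is a variant of Hadamard's covering argument. The estimate that replaces the hyperelliptic inequalities is a reverse Cauchy--Schwarz inequality for a form of Lorentzian signature.

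In \S2 we fix a linear model which covers the three signs of $c$. In \S3 we attach a vector field to the equation \eqref{main}. With its help we construct a second geodesic to $\gamma_v(T(v))$ in \S4, and exclude earlier conjugate points in \S5. Statements A and B are proved in \S6, and statement C in \S7.

\subsection*{Preliminary remarks and notations}
Geodesics have unit speed unless we say otherwise, and a dot denotes $d/dt$. We call $w\in T_pQ$ {\it minimizing} if $t\mapsto\Exp_p(tw)$, $0\le t\le1$, is a shortest path. Recall that a cut point is either a conjugate point or the end of two distinct shortest geodesics, and that no geodesic is shortest beyond a point of either kind \cite{Sa}.

\section{Quadrics}
Write the vectors of $V=\R^{n+2}$ as $\xi=(\xi_0,\xi')$, and put
\[
P(\xi,\eta)=\xi_0\eta_0+c\,\xi'\cdot\eta' .
\]
Let $M_c$ be the component of $\{P(x,x)=1\}$ containing $(1,0)$. Its tangent space at $x$ is $\{\xi\,|\,P(\xi,x)=0\}$. If $c\ne0$, put $V_*=V$ and $\ip\xi\eta=P(\xi,\eta)/c$. If $c=0$, put $V_*=\{\xi_0=0\}$ and $\ip\xi\eta=\xi'\cdot\eta'$. In both cases $\ip{\,}{\,}$ is nondegenerate on $V_*$, satisfies $P=c\ip{\,}{\,}$ there, and induces the metric of curvature $c$ on $M_c$. We write $|\xi|^2=\ip\xi\xi$. When $c<0$, this can be negative for vectors not tangent to $M_c$.

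Let $q$ be a symmetric bilinear form on $V$. Define $B:V\to V_*$ by $\ip{B\xi}\eta=q(\xi,\eta)$ for $\eta\in V_*$. Then
\begin{equation}\label{PB}
P(B\xi,\eta)=c\,q(\xi,\eta)\qquad(\xi,\eta\in V).
\end{equation}
A {\it quadric} is a connected component $Q$ of $\{x\in M_c\,|\,q(x,x)=0\}$ on which $N=Bx$ does not vanish. It is a complete hypersurface. By \eqref{PB}, $N$ is tangent to $M_c$ along $Q$, and it is normal to $Q$. The second fundamental form with respect to $-N/|N|$ is $h=q/|N|$.

Let $b_x$ be the self-adjoint operator of $T_xQ$ representing $q$. Its eigenvalues are the principal curvatures multiplied by $|N|$. By \eqref{PB}, $B\xi-b_x\xi$ is a multiple of $N$ for $\xi\in T_xQ$. Replacing $q$ by $-q$ reverses the orientation.

We call $p\in Q$ a {\it general point} if the eigenvalues of $b_p$ are simple and nonzero, and no eigenvector of $b_p$ is an eigenvector of $B$.

\begin{lemma}\label{lem:gen}
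Let $p$ be any point of a quadric $Q$, and let $e$ be an eigenvector of $b_p$ for its largest eigenvalue. There are forms $q_j\to q$ with $q_j(p,\cdot)=q(p,\cdot)$, defining quadrics $Q_j$ through $p$, such that $p$ is a general point of $Q_j$ and $e$ is still an eigenvector for the largest eigenvalue.
\end{lemma}
\begin{proof}
We have $V=\R p\oplus\R N(p)\oplus T_pQ$. Change $q$ slightly on $T_pQ\times T_pQ$ so that $b_p$ gets simple nonzero eigenvalues, the largest with eigenvector $e$. Then change $q$ slightly on $T_pQ\times\R N(p)$ so that $q(e',N(p))\ne0$ for each eigenvector $e'$ of $b_p$.

The new form is nondegenerate. Indeed, a vector in its kernel lies in the hyperplane $\R p\oplus T_pQ$ annihilated by $q(p,\cdot)$. It lies in $\R p$ because $b_p$ is invertible, and so it is zero. Hence $Bx\neq0$ at every $x\in M_c$ with $q(x,x)=0$.
\end{proof}

For a number $E\ne0$ put
\[
\beta=q-E\ip{\,}{\,}\ \text{ on }V_*,\qquad H_x=\{\xi\in V_*\ |\ c\,q(\xi,x)=E\,P(\xi,x)\}\quad(x\in Q).
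\]
If $c=0$, then $H_x=V_*$. If $c\ne0$, then $\beta(x,x)=-E/c\ne0$ and $H_x$ is the $\beta$-orthogonal complement of $x$. In both cases $T_xQ$ is a hyperplane of $H_x$.

\begin{lemma}\label{lem:beta}
Let $p$ be a general point and $E$ an eigenvalue of $b_p$.
\begin{enumerate}
\item $B-E$ is invertible on $V_*$, and $u_0=(B-E)^{-1}N(p)$ is an eigenvector of $b_p$ for $E$.
\item $\Sigma_E=\{x\in Q\ |\ \ip{(B-E)^{-1}N}N=0\}$ is a smooth hypersurface of $Q$ through $p$, with normal vector $(B-E)^{-1}N$.
\item If $E$ is the largest eigenvalue, then $\beta$ has one positive and $n$ negative squares on $H_x$, for every $x\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An eigenvector $e$ of $b_p$ for $E$ satisfies $(B-E)e=\theta N(p)$ with $\theta\ne0$. Put $u_0=e/\theta$. Suppose $(B-E)\zeta=0$. Pairing with $u_0$ gives $\ip\zeta{N(p)}=0$, and then \eqref{PB} gives $P(\zeta,p)=0$. So $\zeta\in T_pQ$ and $b_p\zeta=E\zeta$. Thus $\zeta$ is a multiple of $u_0$, and therefore zero.

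(2) Put $\zeta=(B-E)^{-1}N$. The derivative of the defining function along $\xi\in T_xQ$ is $2\ip{B\zeta}\xi=2E\ip\zeta\xi$. On $\Sigma_E$ we have $\ip\zeta N=0$, and $E\,P(\zeta,x)=c\ip\zeta N=0$ by \eqref{PB}. Hence $\zeta$ is a nonzero tangent vector of $Q$.

(3) By (1) the form $\beta$ is nondegenerate on $H_x$, and its signature does not depend on $x$. On the hyperplane $T_pQ\subset H_p$ it is nonpositive and has the null vector $u_0$. So it has exactly one positive square.
\end{proof}

The hypersurface $\Sigma_E$ is cut out by a confocal quadric. For $Q:\sum x_i^2/a_i=1$ in $\R^{n+1}$, for example, its equation is $\sum x_i^2/(a_i-E^{-1})=1$.

\section{Geodesic equations}
Let $x(t)$ be a geodesic of $Q$ with $x(0)=p$, and write $v=\dot x$. It satisfies
\begin{equation}\label{geod}
\ddot x=-cx-\lambda N,\qquad \lambda=q(v,v)/|N|^2 .
\end{equation}
The derivatives of $q(v,v)$ and $|N|^2$ are $-2\lambda q(v,N)$ and $2q(v,N)$. Hence Joachimsthal's integral
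\[
J=q(v,v)|N|^2=\lambda|N|^4
\]
is constant, and $k=J/|N|^3$. If $J>0$, then \eqref{main} reads
\begin{equation}\label{SL}
\ddot y+(c+E\lambda)y=0,\qquad y(0)=0,\quad\dot y(0)=1,
\end{equation}
where $E=\kappa|N(p)|>0$ is the largest eigenvalue of $b_p$. If $J<0$, the same holds with the smallest eigenvalue. This case reduces to the first on replacing $q$ by $-q$. If $J=0$, then $x(t)$ is a geodesic of $M_c$. By Sturm's theorem, for $c>0$ we have $T\le\pi/\sqrt c$, with equality only when $J=0$.

\begin{lemma}\label{lem:cont}
Let $q_j\to q$ define quadrics $Q_j$ and $Q$ through $p$, with $q_j(p,\cdot)=q(p,\cdot)$. Let $v_j\to v$ be unit vectors at $p$. Then $T(v_j)$ and $\tc(v_j)$, computed in $Q_j$, converge in $(0,\infty]$ to $T(v)$ and $\tc(v)$.
\end{lemma}
\begin{proof}
Over a neighborhood of any compact subset of $Q$, the quadric $Q_j$ contains a normal graph which tends smoothly to $Q$. So the exponential maps at $p$ and the distances from $p$ converge on bounded sets, the former with all derivatives. The coefficient $E\lambda$ converges locally uniformly; this includes the case $J=0$, where its limit is zero. As the zeros of $y$ are simple, $T(v_j)\to T(v)$.

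Suppose $\tc(v_j)\to t_*$ along a subsequence. Limits of shortest paths are shortest, so $t_*\le\tc(v)$. Let $t_*<\infty$. If $t_*v$ is a regular point of $\Exp_p$, then for large $j$ the exponential maps are embeddings on a fixed neighborhood of it. In that case $t_*>0$, and the second shortest geodesics to the cut points subconverge to a second shortest geodesic to $\gamma_v(t_*)$. Otherwise $\gamma_v(t_*)$ is a conjugate point. In both cases $\tc(v)\le t_*$.
\end{proof}

Now let $E\ne0$ and $u_0\in T_pQ$ be such that $(B-E)u_0=N(p)$, and let $y$ solve \eqref{SL} with this $E$. We define
\[
u(t)=u_0+\int_0^ty\lambda N\,dt\in V_*,\qquad W=\dot yx-yv,\qquad a=\ip{u_0}{v(0)} .
\]
By \eqref{geod} and \eqref{SL},
\begin{equation}\label{Wdot}
\dot W=y\lambda(B-E)x .
\end{equation}
All later computations rest on the next lemma.

\begin{lemma}\label{lem:u}
The following identities hold for all $t$:
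\begin{gather}
(B-E)u=BW=\dot yN-yBv,\label{u1}\\
\beta(u,u)=y^2q(v,v)=y^2\lambda|N|^2,\label{u2}\\
\ip uN=Eay,\qquad\ip uv=a\dot y,\qquad P(u,x)=cay,\label{u3}\\
\frac d{dt}|u|^2=2Eay^2\lambda .\label{u4}
\end{gather}
In particular $u\in H_x$. At a zero of $y$, the vector $u$ is nonzero and tangent to $Q$, and $(B-E)u=\dot yN$.
\end{lemma}
\begin{proof}
Both sides of \eqref{u1} equal $N(p)$ at $t=0$, and by \eqref{Wdot} both have derivative $y\lambda(B-E)N$. Both sides of \eqref{u2} vanish at $t=0$, and
\[
\frac d{dt}\beta(u,u)=2y\lambda\ip{BW}N=2y\dot y\lambda|N|^2-2y^2\lambda q(v,N)=\frac d{dt}\big(y^2q(v,v)\big).
\]
Put $\varphi=\ip uN$. Then $\dot\varphi=yq(v,v)+q(u,v)$, and
\[
\dot y\varphi-y\dot\varphi=\ip{BW}u-y^2q(v,v)=0
\]
by \eqref{u1} and \eqref{u2}. So $\varphi$ is a constant multiple of $y$. The constant is $\dot\varphi(0)=q(u_0,v(0))=Ea$. Pairing \eqref{u1} with $v$ gives $E\ip uv=q(u,v)+yq(v,v)=\dot\varphi$. Applying $P(\cdot,x)$ to \eqref{u1} and using \eqref{PB} gives $E\,P(u,x)=c\varphi$. This proves \eqref{u3}, and \eqref{u4} follows from $\dot u=y\lambda N$.
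\end{proof}

\section{A second geodesic to the same point}
In this section $p$ is a general point, $J>0$, and $E$ is the largest eigenvalue of $b_p$. We assume that $T=T(v(0))$ is finite and that $a\ne0$.

The function $|u|^2$ is monotone by \eqref{u4}. It is positive at $0$ and at $T$, where $u$ is tangent to $Q$. So on $[0,T]$ we may put
\[
\Omega=\frac{|u|^2}{2Ea},\qquad f=\frac y\Omega,\qquad A=\frac fE=\frac{2ay}{|u|^2},\qquad
r=\dot fy\lambda+\frac d{dt}(fy\lambda)+f\dot y\lambda .
\]
Note that $\dot\Omega=y^2\lambda$, and that $f$ vanishes only at $0$ and $T$.

\begin{lemma}\label{lem:darboux}
\begin{enumerate}
\item $\ddot f+(c+r+E\lambda)f=0$.
\item Let $L$ be a linear operator, and let the curves $\psi$ and $w$ satisfy
\[
\ddot\psi=-c\psi-\lambda L\psi,\qquad\dot w=y\lambda\psi,\qquad(L-E)w=\dot y\psi-y\dot\psi .
\]
Then $\hat\psi=\psi-fw$ satisfies $d^2\hat\psi/dt^2=-(c+r)\hat\psi-\lambda L\hat\psi$.
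\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dot f=\dot y/\Omega-f\cdot fy\lambda$. One more differentiation gives
\[
\ddot f=\ddot y/\Omega-f^2\dot y\lambda-\dot f\cdot fy\lambda-f\frac d{dt}(fy\lambda)=-(c+E\lambda+r)f .
\]
Next, $d\hat\psi/dt=\dot\psi-\dot fw-fy\lambda\psi$. Differentiate again and substitute $y\dot\psi=\dot y\psi-(L-E)w$. The result is
\[
d^2\hat\psi/dt^2=-(c+r)\psi-\lambda L(\psi-fw)-(\ddot f+E\lambda f)w ,
\]
and (2) follows from (1).
\end{proof}

\begin{prop}\label{prop:twin}
Let $R$ be the reflection of $T_pQ$ in $u_0^\perp$, and write $v_0=v(0)$. Then
\[
T(Rv_0)=T,\qquad \gamma_{Rv_0}(T)=\gamma_{v_0}(T)\in\Sigma_E .
\]
The two geodesics arrive at $\Sigma_E$ transversally and from opposite sides.
\end{prop}
\begin{proof}
We use Lemma~\ref{lem:darboux} twice. By \eqref{Wdot} and \eqref{u1} it applies to $L=B$, $\psi=x$ and $w=(u-W)/E$. It also applies to $L=0$, any scalar solution $\chi$ of $\ddot\chi+c\chi=0$, and $w=(y\dot\chi-\dot y\chi)/E$. We obtain
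\[
\hat x=(1+A\dot y)x-A(u+yv),\qquad\hat\chi=(1+A\dot y)\chi-Ay\dot\chi .
\]
By Lemma~\ref{lem:u}, $q(u,v)=Ea\dot y-yq(v,v)$, and
\begin{align*}
q(x,u+yv)&=Eay,& q(u+yv,u+yv)&=E(|u|^2+2ay\dot y),\\
P(x,u+yv)&=cay,& P(u+yv,u+yv)&=c(|u|^2+2ay\dot y+y^2).
\end{align*}
Since $A|u|^2=2ay$, it follows that
\[
q(\hat x,\hat x)=0,\qquad P(\hat x,\hat x)=(1+A\dot y)^2+cA^2y^2 .
\]

We claim that $P(\hat x,\hat x)>0$ on $[0,T]$. For $c>0$ this is clear, because $A$ and $y$ have the same zeros. For $c\le0$ we have $P(\hat x,\hat x)=\hat\chi_+\hat\chi_-$, where $\chi_\pm=e^{\pm\sqrt{-c}\,t}$. The function $\hat\chi_\pm$ solves the equation with coefficient $c+r$, and it is positive at $0$ and $T$. If it had a zero in $(0,T)$, it would have two. Since $E\lambda>0$, Sturm's theorem would then give a zero of $f$ between them, which is impossible.

Put $\rho=P(\hat x,\hat x)^{1/2}$. Then $z=\hat x/\rho$ is a curve in $Q$ from $p$ to $x(T)$. Introduce the parameter $s=\int_0^t\rho^{-2}dt$, and let a prime denote $d/ds$. For any curve $\phi$,
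\begin{equation}\label{liouv}
(\phi/\rho)'=\rho\dot\phi-\dot\rho\phi,\qquad(\phi/\rho)''=\rho^3\ddot\phi-\rho^2\ddot\rho\,\phi .
\end{equation}
Hence
\[
z''=-\tilde cz-\tilde\lambda Bz,\qquad\tilde c=\rho^4(c+r+\ddot\rho/\rho),\quad\tilde\lambda=\rho^4\lambda ,
\]
so $z(s)$ is a geodesic of constant speed. At $t=0$ and $t=T$ we have $A=0$, $\rho=1$, $\dot A=2a\dot y/|u|^2$ and $\dot\rho=\dot A\dot y$. At these two times, therefore,
\begin{equation}\label{ends}
z'=v-\frac{2\ip uv}{|u|^2}\,u,\qquad \hat\chi/\rho=\chi,\qquad(\hat\chi/\rho)'=\dot\chi .
\end{equation}
Thus $z(s)=\gamma_{Rv_0}(s)$. Comparison with \eqref{geod} shows that $\tilde c=c$ and that $\tilde\lambda$ is the function $\lambda$ of this geodesic.

Let $s_1$ be the value of $s$ at $t=T$. By \eqref{liouv}, the function $f/\rho$ solves the equation with coefficient $c+E\tilde\lambda$ in the variable $s$. Hence $T(Rv_0)=s_1$. Likewise $\hat\chi/\rho$ solves the equation with coefficient $c$, and by \eqref{ends} at $t=0$ it equals $\chi(s)$. Now \eqref{ends} at $t=T$ gives $\chi(s_1)=\chi(T)$ for every solution $\chi$. This forces $s_1=T$; when $c>0$ we use here that both numbers lie in $(0,\pi/\sqrt c\,]$.

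Finally, $u(T)=\dot y(T)(B-E)^{-1}N$ is orthogonal to $N$. So $x(T)\in\Sigma_E$, and $u(T)$ is normal to $\Sigma_E$ by Lemma~\ref{lem:beta}. The last assertion follows from \eqref{ends} and $\ip uv=a\dot y\ne0$.
\end{proof}

\section{Zeros of Jacobi fields}
\begin{prop}\label{prop:jacobi}
Let $p$ be a general point, and let $x(t)$ be a geodesic from $p$.
\begin{enumerate}
\item No point $x(t)$ with $0<t<T$ is conjugate to $p$.
\item Suppose $J>0$ and $T<\infty$. Then $x(T)$ is conjugate to $p$ if and only if $a=0$. In that case the Jacobi fields vanishing at $0$ and $T$ are the multiples of $yu$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $0<\ell\le T$ be finite. Let $\xi$ be a smooth vector field on $[0,\ell]$ which is tangent to $Q$, orthogonal to $v$, and zero at both ends. Since $P(\dot\xi,x)=-c\ip\xi v=0$, the derivative $\dot\xi$ is tangent to $M_c$. Moreover $\ip{\dot\xi}N=-q(\xi,v)$. By the Gauss equation the index form is
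\[
I(\xi)=\int_0^\ell\left(|\dot\xi|^2-c|\xi|^2-\lambda q(\xi,\xi)\right)dt .
\]
The field $\eta=\xi/y$ is smooth on $[0,\ell]$, and $\dot\eta$ is also tangent to $M_c$. From \eqref{SL} we get
\[
|\dot\xi|^2-(c+E\lambda)|\xi|^2=y^2|\dot\eta|^2+\frac d{dt}\left(y\dot y|\eta|^2\right),
\]
and hence
\begin{equation}\label{index}
I(\xi)=\int_0^\ell\left(y^2|\dot\eta|^2-\lambda\beta(\xi,\xi)\right)dt .
\end{equation}
If $J=0$, the terms containing $\lambda$ are absent. For $\ell<T$ we then have $\eta(\ell)=0$, so $I(\xi)>0$ unless $\xi=0$.

Let $J>0$. For $0<t<\ell$ both $u$ and $\xi$ lie in $H_x$, where $\beta$ has exactly one positive square, and $\beta(u,u)>0$ by \eqref{u2}. The reverse Cauchy--Schwarz inequality gives
\[
\beta(u,u)\,\beta(\xi,\xi)\le\beta(u,\xi)^2 ,
\]
with equality only if $\xi$ is parallel to $u$. By \eqref{u1},
\[
\beta(u,\xi)=-y\,q(v,\xi)=y\ip N{\dot\xi}=y^2\ip N{\dot\eta}.
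\]
Together with \eqref{u2} this yields
\[
\lambda\beta(\xi,\xi)\le y^2\,\frac{\ip N{\dot\eta}^2}{|N|^2}\le y^2|\dot\eta|^2 .
\]
So $I(\xi)\ge0$. Equality holds exactly when $\eta$ is parallel to $u$ and $\dot\eta$ is parallel to $N$ on $(0,\ell)$.

If $a\ne0$, then $\ip uN\ne0$ on $(0,\ell)$, and equality forces $\xi=0$. If $a=0$, then $u$ is tangent to $Q$, orthogonal to $v$, and of constant length. Writing $\eta=gu$, we have $\dot\eta=\dot gu+gy\lambda N$. So equality means that $\xi$ is a constant multiple of $yu$, and $yu$ vanishes at $\ell$ only if $\ell=T$. As $I$ is nonnegative, its null vectors are exactly the Jacobi fields vanishing at $0$ and $\ell$. This proves both assertions.
\end{proof}

\section{Cut locus}
We first exclude short geodesic loops.

\begin{lemma}\label{lem:loop}
Let $p$ be a general point, and let $x(t)$ be a geodesic from $p$. Then $x(\ell)\ne p$ for every finite $\ell$ with $0<\ell\le T$.
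\end{lemma}
\begin{proof}
This is clear for geodesics of $M_c$, so let $J>0$ and suppose $x(\ell)=p$. Let $E=E_1>\dots>E_n$ be the eigenvalues of $b_p$. Let $y_i$, $u_i$, $a_i$ be the objects of Lemma~\ref{lem:u} for $E_i$. We pair \eqref{u1} at $t=\ell$ with $u_i(0)$. The left side becomes $\ip{u_i(\ell)}{N(p)}=E_ia_iy_i(\ell)$, and the right side becomes $-E_iy_i(\ell)\ip{v(\ell)}{u_i(0)}$. Therefore
\[
y_i(\ell)\,\ip{v(0)+v(\ell)}{u_i(0)}=0\qquad(1\le i\le n).
\]
If $\ell<T$, all $y_i(\ell)$ are positive by Sturm's theorem. Hence $v(\ell)=-v(0)$. Then $x(\ell-t)=x(t)$ and $v(\ell/2)=0$, which is absurd.

Let $\ell=T$, and drop the index $1$. By \eqref{u1} and the invertibility of $B-E$, we have $u(T)=\dot y(T)u(0)$, and $\dot y(T)<0$. By Lemma~\ref{lem:beta}, the form $\beta$ on $V_*$ has one positive square if $c\ge0$ and two if $c<0$. Choose a maximal positive definite subspace $\Pi$, and let $\operatorname{pr}$ be the $\beta$-orthogonal projection onto it. Its kernel is negative definite, so $\operatorname{pr}$ is injective on every subspace on which $\beta\ge0$.

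On $[0,T]$ we have $u\ne0$ and $\beta(u,u)\ge0$. If $c\ge0$, then $\operatorname{pr}u(t)$ is a basis of $\Pi$ for each $t\in[0,T]$. If $c<0$, then $\beta(x,x)>0$ and $\beta(x,u)=0$, so $(\operatorname{pr}x(t),\operatorname{pr}u(t))$ is a basis of $\Pi$. In either case the basis depends continuously on $t$, yet it has opposite orientations at $0$ and $T$. This is a contradiction.
\end{proof}

Fix a general point $p$. By Lemma~\ref{lem:cont} the function $T$ is continuous on the unit sphere of $T_pQ$. So
\[
D=\{tv\ |\ |v|=1,\ 0\le t<T(v)\}
\]
is open, with boundary $\partial D=\{T(v)v\,|\,T(v)<\infty\}$. The function $T$ is smooth where it is finite and $q(v,v)\ne0$. If $q(v,v)\ne0$, let $e(v)$ be $e_+$ or $e_-$ according to the sign of $q(v,v)$, and let $Rv$ be the mirror image of $v$ in $e(v)^\perp$. We divide $\partial D$ into three parts:
\begin{align*}
\Delta&:\quad q(v,v)\ne0,\ \ip v{e(v)}\ne0,\\
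Z_1&:\quad q(v,v)\ne0,\ \ip v{e(v)}=0,\\
Z_0&:\quad q(v,v)=0 .
\end{align*}
Here $Z_1$ is a manifold of dimension $n-2$. The set $Z_0$ is empty unless $c>0$, and then $\Exp_p$ maps it to $-p$. Put $K=\Exp_p(Z_0\cup Z_1)$. This set has measure zero. By transversality, any two points outside $K$ in a connected open subset of $Q$ can be joined there by a smooth path avoiding $K$.

By Proposition~\ref{prop:twin}, $R$ acts as a free involution on the boundary $\Delta$ of the manifold $D\cup\Delta$, and $\Exp_p\circ R=\Exp_p$ on $\Delta$. Let $X$ be the Hausdorff manifold obtained by identifying $w$ with $Rw$ for $w\in\Delta$. Let $\Psi:X\to Q$ be the map induced by $\Exp_p$.

\begin{prop}\label{prop:inj}
$\Psi$ is an injective local homeomorphism.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:jacobi}, $\Exp_p$ is a local diffeomorphism at each point of $D\cup\Delta$. Near $w\in\Delta$ it maps $\Delta$ into a hypersurface $\Sigma_E$, and it maps $D$ onto the side of $\Sigma_E$ from which the geodesic arrives. By Proposition~\ref{prop:twin} the part of $D$ near $Rw$ is mapped onto the other side. So $\Psi$ is a local homeomorphism.

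Suppose that two distinct points of $X$ have the same image $z$. Moving them slightly, we may assume $z\notin K$. By Lemma~\ref{lem:loop}, $p\notin K$ and $\Psi^{-1}(p)=\{0\}$. Choose a smooth path $\sigma$ from $z$ to $p$ avoiding $K$, and lift it to $X$ from each of the two points.

The norm $|w|$ is a continuous function on $X$. By the Gauss lemma, it varies along a lift by at most the length of $\sigma$. For each $r_0$, the set of $w\in\bar D$ with $|w|\le r_0$ and $\Exp_pw\in\sigma$ is compact and misses $Z_0\cup Z_1$. So the lifts stay in a compact subset of $X$, and they exist along the whole of $\sigma$. Both end at $0$. By uniqueness of lifts they coincide, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:cut}
For every point $p$ of a quadric $Q$ and every unit vector $v\in T_pQ$, we have $\tc(v)=T(v)$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:gen} and \ref{lem:cont} we may assume that $p$ is general. Proposition~\ref{prop:twin} gives $\tc(v)\le T(v)$ when $q(v,v)\ne0$ and $\ip v{e(v)}\ne0$. Such $v$ are dense, so the inequality holds for all $v$. Thus every minimizing vector lies in $\bar D$.

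Let $w\in D$, and let $w'$ be a minimizing vector with $\Exp_pw'=\Exp_pw$. Take $w_j\in D$ tending to $w'$. Since $\Psi$ is injective and open, $\Exp_pw_j\to\Exp_pw$ implies $w_j\to w$. Hence $w=w'$ is minimizing, and $\tc\ge T$.
\end{proof}

\begin{cor}\label{cor:refl}
Let $p$ be any point, let $q(v,v)>0$, and let $R$ be the reflection in $e^\perp$, where $e$ is any eigenvector of $b_p$ for its largest eigenvalue. Then $\gamma_v$ and $\gamma_{Rv}$ have the same cut time and, if it is finite, the same cut point.
\end{cor}
\begin{proof}
For a general point this follows from Proposition~\ref{prop:twin}, applied to $v$ and to $Rv$; it is trivial if $Rv=v$. Now pass to the limit by Lemmas~\ref{lem:gen} and \ref{lem:cont}.
\end{proof}

\begin{thm}\label{thm:locus}
Statement {\bf B} holds for every general point $p$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:cut}, the minimizing vectors are those of $\bar D$, and the cut locus is $\Exp_p(\partial D)$. If $c>0$, the antipode is the image of $Z_0$ and of no other point of $\partial D$, because $T<\pi/\sqrt c$ when $J\ne0$. The set $Z_0$ is nonempty exactly when $c>0$ and $h$ is indefinite at $p$.

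Let $z$ be a cut point other than the antipode. Suppose first that some minimizing vector $w$ of $z$ lies in $\Delta$. Any other is a limit of points $w_j\in D$. These converge in $X$ to the class of $w$, by Proposition~\ref{prop:inj}. So the minimizing vectors of $z$ are exactly $w$ and $Rw$.

Suppose next that all minimizing vectors of $z$ lie in $Z_1$. At a point of $Z_1$ the kernel of $d\Exp_p$ is spanned by $e(v)$, by Proposition~\ref{prop:jacobi}, whereas $Z_1$ lies locally in $e(v)^\perp$. So $\Exp_p|_{Z_1}$ is an immersion, and $z$ has only finitely many minimizing vectors $w_1,\dots,w_m$. Choose small disjoint closed balls centered at them; each ball is invariant under $R$. Choose a connected open neighborhood $O$ of $z$ whose points have all their minimizing vectors in these balls. Let $O_i$ be the set of points of $O$ with a minimizing vector in the $i$-th ball.

The sets $O_i$ are closed in $O$ and cover $O$. Each contains points outside $K$, namely $\Exp_p((1-\varepsilon)w_i)$ for small $\varepsilon>0$. A point outside $K$ has either one minimizing vector or two exchanged by $R$, so it lies in only one $O_i$. Since $O\setminus K$ is connected, $m=1$.

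Thus $\Phi$ maps $\Gamma_+\cup\Gamma_-$ bijectively onto the cut locus minus the antipode. Its inverse is continuous, because limits of minimizing vectors are minimizing. The remaining assertions follow from Propositions~\ref{prop:twin} and \ref{prop:jacobi}.
\end{proof}

\section{Poles}
By Theorem~\ref{thm:cut}, $p$ is a pole if and only if the solution of \eqref{main} stays positive for $t>0$ along every geodesic from $p$.

\begin{thm}\label{thm:pole}
Statement {\bf C} holds.
\end{thm}
\begin{proof}
(1) At an umbilic the cut time does not depend on the direction. If $b_p=0$, this holds because $J=0$ for all geodesics from $p$. If $b_p\ne0$, it follows from Corollary~\ref{cor:refl}, since every reflection is allowed there. If the common cut time were finite, $Q$ would be compact.

(2) For the paraboloid we have $c=0$ and
\[
B|_{V_*}=\operatorname{diag}(\alpha_1,\dots,\alpha_n,0),\qquad N=(\alpha_1x_1,\dots,\alpha_nx_n,-1).
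\]
Each $b_x$ is positive definite, so $J>0$ for all geodesics. Since $|N|^2\le1+2\alpha_nx_{n+1}$, we have $|N|^2=O(1+t)$ along every geodesic.

Suppose that $p$ is not an umbilic. Let $E_n<E_1$ be the extreme eigenvalues of $b_p$, and let $y_n$, $y_1$ be the corresponding solutions of \eqref{SL}. We claim that some geodesic from $p$ satisfies
\begin{equation}\label{growth}
y_n^2=O(1+t).
\end{equation}
Let $e$ be a unit eigenvector of $b_p$ for $E_n$, so that $Be=E_ne+\theta N(p)$ for some $\theta$. If $\theta=0$, take $v(0)=e$. By \eqref{geod} we then have $E_ny_n=\ip eN$, which gives \eqref{growth}. If $\theta\ne0$, take $v(0)\perp e$ and apply Lemma~\ref{lem:u} with $E=E_n$ and $u_0=e/\theta$. Then $a=0$, so $|u|$ is constant and $\beta(u,u)$ is bounded. By \eqref{u2}, $\beta(u,u)=Jy_n^2/|N|^2$, which again gives \eqref{growth}.

Assume that $y_1>0$ on $(0,\infty)$ along this geodesic. Then also $y_n>0$, by Sturm's theorem. The Wronskian $\dot y_1y_n-y_1\dot y_n$ vanishes at $0$ and has the negative derivative $-(E_1-E_n)\lambda y_1y_n$. So it is at most $-\delta$ for $t\ge1$, with some $\delta>0$, and there
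\[
\frac d{dt}\,\frac{y_1}{y_n}\le-\frac\delta{y_n^2}.
\]
By \eqref{growth} the integral of the right side diverges. Hence $y_1/y_n$ becomes negative, a contradiction. So $T<\infty$ for this geodesic, and $p$ is not a pole. Together with (1), this shows that the poles are the umbilics.

It remains to count them. A point is an umbilic with $b_p=E>0$ if and only if $\beta$ vanishes on the hyperplane $N^\perp\subset V_*$. A form vanishing on a hyperplane has at most one positive and one negative square. The eigenvalues of $\beta$ are $-E$ and the $\alpha_i-E$, so necessarily $E=\alpha_1=\dots=\alpha_{n-1}$. In that case $\beta=(\alpha_n-E)\xi_n^2-E\xi_{n+1}^2$. It vanishes on $N^\perp$ exactly when
\[
x_1=\dots=x_{n-1}=0,\qquad\alpha_n^2x_n^2=(\alpha_n-E)/E .
\]
This gives one point if $\alpha_n=E$, and two points if $\alpha_n>E$.
\end{proof}

\end{document}
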